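\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\ep{\varepsilon}

\begin{document}

\title[Sharp constants in the Poisson approximation]
{SHARP CONSTANTS IN THE POISSON APPROXIMATION\\ FOR INFORMATIONAL DISTANCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60E, 60F}
\keywords{Relative entropy, $\chi^2$-divergence, density ratio, Poisson approximation}

\begin{abstract}
Bobkov, Chistyakov and G\"otze determined the relative entropy and the
$\chi^2$-distance from a Bernoulli sum to the Poisson law up to factors lying
between $10^{-8}$ and $5.6\cdot 10^7$. We find both optimal constants for the
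relative entropy, $0.228\ldots$ and $1$, and the optimal upper constant for
$\chi^2$, which is $\sqrt{2\pi}$. The remaining constant is located between
$0.3$ and $0.438$. We also prove the conjecture of D\"umbgen and Wellner that the
ratio of the two probability functions never exceeds the ratio of the mean of the
sum to its variance.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider $n$ independent trials with success probabilities $p_j=1-q_j$, not all
zero. Let $X_j$ indicate success in the $j$-th trial, and put
$W=X_1+\dots+X_n$. We compare $W$ with a Poisson variable $Z$ of the same mean
$\lambda=\sum p_j$, writing
$$
w_k=\P\{W=k\},\qquad v_k=\P\{Z=k\},\qquad r_k=w_k/v_k .
$$
The distances of interest are the relative entropy, the Pearson distance and the
maximal density ratio,
$$
D=\sum_{k\ge0} w_k\log r_k,\qquad \chi^2=\sum_{k\ge0} (r_k-1)^2v_k,\qquad
\rho=\max_{k\ge0} r_k .
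$$
They are related by $e^D\le 1+\chi^2\le\rho$. With $\lambda_s=\sum p_j^s$, set
$$
\sigma^2={\rm Var}(W)=\lambda-\lambda_2,\qquad
\theta=\frac{\lambda_2}{\lambda},\qquad
F=\frac{\max(1,\lambda)}{\max(1,\sigma^2)} .
$$

For small $\theta$, both $D$ and $\chi^2$ are of order $\theta^2$. Harremo\"es,
Johnson and Kontoyiannis \cite{HJK2} proved that $D\ge\theta^2/4$, and Zacharovas
and Hwang \cite{ZH} that
\begin{equation}\label{zh}
\chi^2\le 2(\sqrt e-1)^2\,\theta^2(1-\theta)^{-3}.
\end{equation}
The latter paper also shows that $\chi^2$ is asymptotic to
$(1-\theta^2)^{-1/2}-1$ if $\lambda\to\infty$ and $\theta$ stays away from $1$.
The order of magnitude for arbitrary $p_j$ was found by Bobkov, Chistyakov and
G\"otze \cite[Theorem 1.1 and Section 7]{BCG}: the ratios
$$
\frac{D}{\theta^2(1+\log F)}\qquad\text{and}\qquad\frac{\chi^2}{\theta^2\sqrt F}
$$
always lie between $10^{-8}$ and $5.6\cdot10^7$. Later, Zacharovas \cite{Z} used
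the Stein--Chen method to obtain an upper bound on $\chi^2$ with the correct
leading term $\theta^2/2$. It requires $p_*^2e^{p_*}<1$, where $p_*=\max p_j$.

We determine the exact infimum and supremum of the first ratio and the exact
supremum of the second. Put
$$
G(x)=\frac{-\log(1-x)-x}{2},\qquad
c_*=\min_{0<x<1}\frac{G(x)}{x^2\,(1-\log(1-x))}=0.228\ldots
$$
Here $G(x)$ is the relative entropy of $N(0,1-x)$ with respect to $N(0,1)$.

\begin{theorem}\label{main}
For all $n$ and all $p_1,\dots,p_n$,
\begin{align}
c_*\,\theta^2(1+\log F)\ &\le\ D\ \le\ \theta^2(1+\log F),\label{mainD}\\
\tfrac3{10}\,\theta^2\sqrt F\ &\le\ \chi^2\ \le\ \sqrt{2\pi}\,\theta^2\sqrt F.
\label{mainchi}
\end{align}
The constants $c_*$, $1$ and $\sqrt{2\pi}$ are best possible. The constant
$3/10$ cannot be replaced by $0.438$.
\end{theorem}

We have not found the optimal value of this last constant. The proof also gives
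two bounds in terms of $\theta$ alone, which strengthen \eqref{zh} and, for
Bernoulli sums with $\theta\le0.64$, the inequality of \cite{HJK2}:
\begin{equation}\label{theta}
\chi^2\le\frac{\theta}{1-\theta}+\log(1-\theta)\quad(\theta<1),\qquad
D\ge G(\theta)\quad(\theta\le0.64).
\end{equation}
The second is optimal for each value of $\theta$ in its range.

The quantity $\log\rho$ is the R\'enyi divergence of infinite order, which is not
covered by the two-sided bounds of \cite{BCG}. D\"umbgen and Wellner \cite{DW}
proved that $\rho\le(1-p_*)^{-1}$. They conjectured that $p_*$ may be replaced by
the smaller quantity $\theta$, and verified this for $\lambda\le1$. We prove the
conjecture.

\begin{theorem}\label{ratio}
If $\theta<1$, then
$\displaystyle \rho\le\frac1{1-\theta}=\frac{\lambda}{\sigma^2}$.
\end{theorem}

The case of an infinite summable sequence $(p_j)$, which is allowed in \cite{DW},
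follows by letting $n\to\infty$ for each fixed $k$.

Finally, consider the Tsallis distances
$T_\alpha=\frac1{\alpha-1}(\sum r_k^\alpha v_k-1)$. By \cite[Theorem 1.2]{BCG},
they are of order $\theta^2F^{(\alpha-1)/2}$, with unspecified constants depending
on $\alpha$. The two theorems above make the upper bound explicit.

\begin{corollary}\label{tsallis}
We have $\rho\le e\sqrt F$, and for all $\alpha\ge2$,
$$
T_\alpha\le\frac\alpha2\,\theta^2\min\Big\{(1-\theta)^{1-\alpha},\
\sqrt{2\pi}\,e^{\alpha-2}F^{(\alpha-1)/2}\Big\}.
$$
In neither bound can $e$ be replaced by a smaller number.
\end{corollary}

The main device in the proof of Theorem \ref{main} is differentiation along the
ray $(tp_1,\dots,tp_n)$. For Theorem \ref{ratio} we show that the Lagrange
conditions at an extremal counterexample contradict Newton's inequalities. The
remaining sections are:

\medskip
2. \ General properties of Bernoulli sums

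3. \ Upper bounds on $\chi^2$

4. \ Upper bound on $D$

5. \ Lower bounds on $D$ and $\chi^2$

6. \ Proof of Theorem \ref{ratio}

7. \ Proof of Theorem \ref{main} and Corollary \ref{tsallis}

\section{\bf General Properties of Bernoulli Sums}

The quantities $D,\chi^2,\rho,\theta,F$ are continuous in $p=(p_1,\dots,p_n)$ and
are unchanged when a zero coordinate is added. In Sections 2--5 we may therefore
assume that $n\ge2$ and $0<p_j<1$. If $u^j_k=\P\{W-X_j=k\}$, then
\begin{equation}\label{basic}
w_k=q_ju^j_k+p_ju^j_{k-1},\qquad kw_k=\sum_j p_ju^j_{k-1}.
\end{equation}
The generating function $g(z)=\prod(q_j+p_jz)$ has only real zeros, so Newton's
inequalities give
\begin{equation}\label{newton}
(k+1)\,w_{k+1}w_{k-1}\le k\,w_k^2 .
\end{equation}
In other words, $(r_k)$ is log-concave. Each sequence $u^j$ satisfies
\eqref{newton} as well.

\begin{lemma}\label{mode}
Let $\lambda\ge1$ and $m=\lfloor\lambda\rfloor$. Then $r_k\le r_m$ for $k\le m$,
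and $r_k\le r_{m+1}$ for $k\ge m+1$. Moreover,
\begin{equation}\label{stirling}
1/v_m\le\min\big\{e\sqrt\lambda,\ \sqrt{2\pi\lambda+1.14}\,\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le k\le\lambda$ and $x=w_{k-1}/w_k$. Log-concavity of $u^j$ gives
$x\le u^j_{k-1}/u^j_k$. Hence, by \eqref{basic}, $k\ge\sum p_jx/(q_j+p_jx)$.
This excludes $x>1$, and then yields $k\ge\lambda x$, that is, $r_{k-1}\le r_k$.
By \cite[Proposition 1]{DW}, every maximizer of $r_k$ is at most
$\lceil\lambda\rceil$. Together with log-concavity, this gives the second claim.

On $[m,m+1]$, the function $\lambda\mapsto-\log v_m$ is convex, while the
logarithm of the right-hand side of \eqref{stirling} is concave. Also
$v_m=v_{m+1}$ at $\lambda=m+1$. So it suffices to consider integers $\lambda=m$.
There we use Stirling's bounds $m!\,e^m m^{-m}\le e\sqrt m$ and
$(m!\,e^m m^{-m})^2\le2\pi m\,e^{1/(6m)}\le2\pi m+2\pi(e^{1/6}-1)$.
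\end{proof}

We need two standard concentration bounds, cf.\ \cite{BCV}. Since
$|g(e^{it})|\le e^{-\sigma^2(1-\cos t)}$, Fourier inversion and Parseval's
identity give
\begin{equation}\label{conc}
\max_k w_k\le I(\sigma^2),\quad \sum_k w_k^2\le I(2\sigma^2),\qquad
I(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos t)}dt .
\end{equation}
The function $I$ is decreasing, and
\begin{equation}\label{bessel}
I(x)\le\min\Big\{1-x+\tfrac34x^2,\ e^{-x+x^2/4},\ \sqrt{\pi/(8x)}\Big\}.
\end{equation}
These bounds follow, in order, from $e^{-s}\le1-s+s^2/2$, from the series
$I(x)=e^{-x}\sum (x^2/4)^k/k!^2$, and from $1-\cos t\ge2t^2/\pi^2$.

Let $W_t$ be the Bernoulli sum with parameters $tp_j$. Its values of $\lambda$ and
$\theta$ are $t\lambda$ and $t\theta$. Denote by $D(t)$ and $\chi^2(t)$ its
distances to the Poisson law with mean $t\lambda$; both tend to $0$ as $t\to0$.
Let $\widetilde W$ have probabilities $\widetilde w_k=(k+1)w_{k+1}/\lambda$, and
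define $\widetilde W_t$ from $W_t$ in the same way. We write $D(\cdot\|\cdot)$ for
the relative entropy of two laws. Formula \eqref{yu} below is due to Yu \cite{Y}.
Related contraction properties of thinning are given in \cite{HJK1} and \cite{K}.

\begin{proposition}\label{thin}
For $0<t\le1$,
\begin{equation}\label{yu}
D'(t)=\lambda\,D(\widetilde W_t\|W_t).
\end{equation}
Moreover, $D(t)/t^2$ is non-decreasing.
\end{proposition}

\begin{proof}
The generating function of $W_t$ is $g(1-t+tz)$, whence
\begin{equation}\label{flow}
t\,w_k'(t)=kw_k(t)-(k+1)w_{k+1}(t).
\end{equation}
The derivative of the Poisson weights contributes nothing to $D'(t)$, because the
means agree. Summation by parts gives
$tD'(t)=\sum(k+1)w_{k+1}\log(r_{k+1}/r_k)$, with all terms taken at time $t$.
Since $r_{k+1}/r_k=\widetilde w_k/w_k$, this is \eqref{yu}.

Next we use the chain rule argument behind Shearer's inequality. Let $P$ be the
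law of $(X_1,\dots,X_n)$, and let $Q$ have $P$-density $\widetilde w_k/w_k$ on
$\{\sum x_j=k\}$. Then $D(Q\|P)=D(\widetilde W\|W)$. For
$S\subset\{1,\dots,n\}$, let $d_j(S)$ be the mean relative entropy, with respect
to the law of $X_j$, of the $Q$-conditional law of $x_j$ given
$(x_i)_{i\in S,\,i<j}$. By convexity, $d_j(S)$ increases with $S$. Since $P$ is a
product measure, the marginals on $S$ satisfy
$$
D(Q_S\|P_S)=\sum_{j\in S}d_j(S)\le\sum_{j\in S}d_j(\{1,\dots,n\}).
$$
Now put each index into $S$ independently with probability $t$. The right-hand
side has mean $tD(Q\|P)$. The sum $\sum_{j\in S}x_j$ is distributed as
$\widetilde W_t$ under $Q$ and as $W_t$ under $P$. By data processing,
$D'(t)\le tD'(1)$. Applying this at every point of the ray, we see that $D'(t)/t$
is non-decreasing. Hence so is $D(t)/t^2=\int_0^1 s\,\frac{D'(st)}{st}\,ds$.
\end{proof}

\section{\bf Upper Bounds on $\chi^2$}

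We begin with the first inequality in \eqref{theta}. Put
$$
\Psi(\theta)=\frac\theta{1-\theta}+\log(1-\theta)
=\sum_{k\ge2}\frac{k-1}k\,\theta^k .
$$

\begin{proposition}\label{psi}
We have $\theta^2/2\le\chi^2\le\Psi(\theta)$, and $\chi^2(t)/t^2$ is
non-decreasing. In particular,
\begin{equation}\label{psisimple}
\chi^2\le\theta^2\Big(\frac1{1-\theta}-\frac12\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be the measure on $\C$ with density
$\frac\lambda\pi e^{-\lambda|z|^2}$. The monomials $z^k$ are orthogonal in
$L^2(\gamma)$, with squared norms $k!\lambda^{-k}$. Put
$$
h(z)=e^{-\lambda z}g(1+z)=\prod_j(1+p_jz)e^{-p_jz}=1+\sum_{k\ge2}b_kz^k,
\qquad b_2=-\lambda_2/2 .
$$
A shift of the variable gives the Charlier--Parseval identity of \cite{ZH},
$$
1+\chi^2=e^\lambda\int|g|^2d\gamma=\int|h|^2d\gamma .
$$
Hence $\chi^2(t)=\sum_{k\ge2}k!\,b_k^2\lambda^{-k}t^k$. This proves the lower
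bound and the monotonicity. It also shows that the derivative of $\chi^2(t)$ at
$t=1$ equals $\lambda^{-1}\int|h'|^2d\gamma$. Now
$$
h'(z)=-z\sum_jp_j^2e^{-p_jz}\prod_{i\ne j}(1+p_iz)e^{-p_iz},
$$
and $|(1+z)e^{-z}|^2\le e^{|z|^2}$. By Cauchy's inequality,
$$
|h'(z)|^2\le\lambda_2\sum_jp_j^2\,|z|^2
\exp\{-2p_j{\rm Re}\,z+(\lambda_2-p_j^2)|z|^2\}.
$$
With $s=p_j^2/(\sigma^2+p_j^2)$, a Gaussian integration yields
$$
\int|z|^2e^{-2p_j{\rm Re}\,z+(\lambda_2-p_j^2)|z|^2}d\gamma
=\frac{\lambda(1+s)e^s}{(\sigma^2+p_j^2)^2}
=\frac\lambda{\sigma^4}\,(1-s^2)(1-s)e^s\le\frac\lambda{\sigma^4}.
$$
So the derivative at $t=1$ is at most
$\lambda_2^2/\sigma^4=\theta^2/(1-\theta)^2$. Applied to $W_t$, this reads
$\frac d{dt}\chi^2(t)\le t\theta^2/(1-t\theta)^2$. It remains to integrate over
$(0,1)$.
\end{proof}

For a single trial, $\chi^2=e^\theta(1-\theta+\theta^2)-1=\Psi(\theta)+O(\theta^4)$.
Thus the first two coefficients of $\Psi$ are exact.

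\begin{proposition}\label{chiup}
We have $\chi^2\le\sqrt{2\pi}\,\theta^2\sqrt F$.
\end{proposition}

\begin{proof}
If $\lambda<1$, replacing $p$ by $p/\lambda$ keeps $F=1$ and does not decrease
$\chi^2/\theta^2$. So let $\lambda\ge1$, and put $m=\lfloor\lambda\rfloor$,
$\ep=1-\theta$.

Suppose first that $\sigma\ge1$, so that $F=1/\ep$. If $F\le7$, then
$F-\frac12\le\sqrt{2\pi F}$, and \eqref{psisimple} suffices. If $F\ge7$, then
$\lambda\ge7$. Lemma \ref{mode} and \eqref{conc}--\eqref{bessel} give
\begin{equation}\label{rholarge}
\rho\le\frac{m+1}{\lambda v_m}\,\max_kw_k
\le\frac87\,\sqrt{2\pi\lambda+1.14}\ \frac{\sqrt{\pi/8}}\sigma
\le0.73\sqrt{2\pi F}.
\end{equation}
This is enough, since $\theta^2\ge36/49>0.73$.

Now let $\sigma\le1$, so that $F=\lambda$. Put $y=\sqrt{2\pi\lambda}>5/2$ and
$\ep_0=1/(y+\frac12)$. If $\ep\ge\ep_0$, use \eqref{psisimple} again. Otherwise,
let $s=\P\{W>m\}$. Then $s\ge w_{m+1}$ and
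$(m+1)s\le\lambda-mw_m\le\lambda(1-w_m/2)$. By Lemma \ref{mode},
\begin{align*}
v_m(1+\chi^2)=v_m\sum_kw_kr_k
&\le(1-s)w_m+\frac{(m+1)s}\lambda\,w_{m+1}\\
&\le w_m+w_{m+1}-\tfrac32w_mw_{m+1}\le\max\{\tfrac23,w_m,w_{m+1}\}.
\end{align*}
The last step is clear if one of the two probabilities is at least $2/3$. If not,
use $a+b-\frac32ab=\frac23-\frac32(\frac23-a)(\frac23-b)$.

Since $\sigma^2\ge\ep$, every $w_k$ is at most $M=1-\ep+\frac34\ep^2$, and
$\frac23\le M\le1$. Also $1/v_m\le y+0.57/y$, by \eqref{stirling}. Therefore
$1+\chi^2\le My+0.57/y$, and
$$
\chi^2-\theta^2y\le y\Big(\ep-\frac{\ep^2}4\Big)+\frac{0.57}y-1
\le\frac{0.57}y-\frac{\ep_0}2-\frac{y\ep_0^2}4 .
$$
This is negative, because $y\ep_0\ge\frac56$ and $\frac5{12}+\frac{25}{144}>0.57$.
\end{proof}

\section{\bf Upper Bound on $D$}

\begin{proposition}\label{Dup}
We have $D\le\theta^2(1+\log F)$.
\end{proposition}

Equality holds when $W=1$ almost surely. Near this case we reduce the problem to
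two trials, by means of the following lemmas.

\begin{lemma}\label{schur}
The relative entropy $D$ is a Schur-convex function of $p$.
\end{lemma}

\begin{proof}
Fix $p_i+p_j$ and all other coordinates, and let $u$ be the law of $W-X_i-X_j$.
Then $w_k$ is affine in $p_ip_j$, with slope $u_k-2u_{k-1}+u_{k-2}$. The derivative
of $D$ with respect to $p_ip_j$ is therefore
$\sum u_k\log(r_kr_{k+2}/r_{k+1}^2)$, which is non-positive by \eqref{newton}.
\end{proof}

\begin{lemma}\label{two}
Let $\Delta(x,y)$ be the value of $D$ at $p=(1-x,y)$. On the triangle
$0\le x\le y\le\frac59-\frac23x$ we have $\Delta(x,y)\le e^{-4x-y}$.
\end{lemma}

\begin{proof}
Here $x\le\frac13$, $\lambda=1-x+y\ge1$, $w_0=x(1-y)$, $w_2=(1-x)y$, and
\begin{equation}\label{twoformula}
\Delta=\lambda-\lambda\log\lambda+w_0\log w_0+w_1\log w_1+w_2\log(2w_2).
\end{equation}
The second derivative along a line is
$$
\ddot\Delta=\sum_k\frac{\dot w_k^2}{w_k}-\frac{\dot\lambda^2}\lambda
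+2\dot x\dot y\,\log\frac{w_1^2}{2w_0w_2}.
$$
The logarithm is non-negative. Also, $\dot\lambda=\sum(k-\lambda)\dot w_k$ implies
$\dot\lambda^2\le\sigma^2\sum\dot w_k^2/w_k$. Hence $\Delta$ is convex along all
lines with $\dot x\dot y\ge0$.

It is also convex along the upper side of the triangle. Indeed, take
$(\dot x,\dot y)=(-1,\frac23)$. On that side,
$$
\frac{\dot w_0^2}{w_0}\ge\frac4{9x}+2,\qquad \frac{\dot w_2^2}{w_2}\ge\frac83,
\qquad\frac{\dot\lambda^2}\lambda\le\frac{25}9,
$$
while $w_0\ge\frac49x$, $w_2\ge\frac29$ and
$w_1=\frac49+\frac79x-\frac43x^2\le\frac35$. Thus
$$
\ddot\Delta\ge\frac4{9x}+\frac{17}9-\frac43\log\frac2x
\ge\frac{29}9-\frac43\log6>0 .
$$

Divide the triangle into the three polygons
$$
\{y\le\tfrac1{12}\},\qquad\{x\le\tfrac1{12}\le y\},\qquad\{x\ge\tfrac1{12}\}.
$$
On them we compare $\Delta$ with the affine functions
$\ell_c=e^{-c}(1+c-4x-y)\le e^{-4x-y}$, taking $c=0,\frac59,\frac65$ respectively.
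The difference $\Delta-\ell_c$ is convex on vertical segments and on all sides of
its polygon, so it is largest at a vertex. The values at the vertices are as
follows, with \eqref{twoformula} rounded up and $\ell_c$ rounded down:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
(x,y)&(0,0)&(0,\frac1{12})&(\frac1{12},\frac1{12})&(0,\frac59)&
(\frac1{12},\frac12)&(\frac13,\frac13)\\ \hline
\Delta&1&0.768&0.520&0.567&0.405&0.1591\\ \hline
\ell_0&1&0.916&0.583&&&\\
\ell_{5/9}&&0.844&0.653&0.573&0.414&\\
\ell_{6/5}&&&0.537&&0.411&0.1606
\end{array}
$$
In every case $\Delta\le\ell_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Dup}]
By Proposition \ref{thin}, we may again assume that $\lambda\ge1$. Then
$F=\min\{\lambda,1/(1-\theta)\}$.

\smallskip
{\bf Case 1:} $\sigma^2\ge5/9$. We use $D\le\log(1+\Psi(\theta))$. The function
$(\Psi(\theta)-\theta^4/2)/\theta^2$ is increasing and is less than $1$ at
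$\theta=4/9$. So for $\theta\le4/9$ we have $1+\Psi(\theta)\le e^{\theta^2}$, and
$D\le\theta^2$.

For $\theta\ge4/9$, put $L=-\log(1-\theta)$ and $\tau=(1-\theta)L/\theta$. Then
$1+\Psi(\theta)=e^L(1-\theta\tau)$. Since $F\ge\frac59e^L$, we have
$1+\log F\ge0.41+L$. Consequently,
\begin{align*}
\theta^2(1+\log F)-D
&\ge0.41\,\theta^2-(1+\theta)\theta\tau-\log(1-\theta\tau)\\
&\ge\theta^2\big(0.41-\tau+\tfrac12\tau^2+\tfrac4{27}\tau^3\big).
\end{align*}
On $\tau\ge0$, the last bracket is smallest at $\tau=3/4$, where it equals
$0.41-\frac{13}{32}>0$.

\smallskip
{\bf Case 2:} $\sigma^2\le5/9$ and $\lambda\ge14/9$. Here $F=\lambda$. Put
$m=\lfloor\lambda\rfloor$, $f=\lambda-m$ and $a=\frac12\log2$. The sequence
$-\log v_k-a(k-m)(k-m-1)$ is concave, so it lies below the line through its values
at $m$ and $m+1$. Averaging gives
$$
-\sum_k w_k\log v_k\le B(\lambda)+a\sigma^2,\qquad
B(\lambda)=-\log v_m+f\log\frac{m+1}\lambda-af(1-f).
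$$
By \eqref{conc}--\eqref{bessel},
$\sum w_k\log w_k\le\log\sum w_k^2\le-2\sigma^2+\sigma^4$. It is therefore enough
to show that
\begin{equation}\label{case2}
B(\lambda)\le(1-s/\lambda)^2(1+\log\lambda)+(2-a)s-s^2,\qquad0\le s\le5/9 .
\end{equation}
The right-hand side is concave in $s$. Inspecting $s=0$ and $s=5/9$, we find that
it is at least $1.1+\frac12\log\lambda$ for $\lambda\ge2$, and at least
$1.022+0.413\log\lambda$ for $\lambda\ge14/9$.

For $\lambda\ge2$, \eqref{stirling} gives
$$
B(\lambda)\le1+\tfrac12\log\lambda+f(1-f)(\tfrac12-a)\le1.04+\tfrac12\log\lambda .
$$
On $[\frac{14}9,2]$, the function
$B(\lambda)=\lambda-\lambda\log\lambda+a\lambda(\lambda-1)$ is convex, with
endpoint values below $1.17$ and $1.307$. The concave function
$1.022+0.413\log\lambda$ has endpoint values above $1.2$ and $1.308$. This proves
\eqref{case2}.

\smallskip
{\bf Case 3:} $\sigma^2\le5/9$ and $1\le\lambda\le14/9$. Again $F=\lambda$. Define
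$x$ and $y$ by
$$
1-x=\min\{1,\sqrt{\lambda_2}\},\qquad y=\lambda-1+x .
$$
Since $\lambda_2\ge4/9$, we have $0\le x\le\frac13$, and clearly $y\ge x$. If
$x=0$, then $y\le\frac59$. If $x>0$, then
$y=\sigma^2-x(1-x)\le\frac59-\frac23x$. Moreover $p_*\le1-x$, so $p$ is majorized
by $(1-x,y,0,\dots,0)$. Lemmas \ref{schur} and \ref{two} give $D\le e^{-4x-y}$.

On the other hand, $(1-x)^4\ge e^{-5x}$ on $[0,\frac13]$. Also
$\lambda^{-2}(1+\log\lambda)e^{\lambda-1}\ge1$ for $\lambda\ge1$, since the
logarithmic derivative of the left-hand side is at least $(1-1/\lambda)^2$. Hence
$$
\theta^2(1+\log\lambda)\ge(1-x)^4\,\frac{1+\log\lambda}{\lambda^2}
\ge e^{-5x}e^{1-\lambda}=e^{-4x-y}\ge D .
$$
This completes the proof.
\end{proof}

\section{\bf Lower Bounds on $D$ and $\chi^2$}

Both lower bounds in Theorem \ref{main} rest on the next estimate. For
$0\le x<1$ and $0\le\ep\le\frac13$, put
$$
J(x,\ep)=\frac12\int_0^1\frac{t\,dt}{1-tx+\ep(2tx-1)} .
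$$
Note that $J\ge\frac14$, that $x^2J(x,0)=G(x)$, and that $\theta\le\lambda$.

\begin{lemma}\label{J}
We have $D\ge\theta^2J(\theta,\frac\theta{3\lambda})$.
\end{lemma}

\begin{proof}
For $0\le y\le\theta$, tilt the law of $W$ by the factor $s^k$, with $s\le1$ chosen
so that the mean becomes $\lambda-y$. Let $V(y)$ be the variance of the tilted law.
The Cram\'er transform $\Lambda^*$ of $W$ vanishes at $\lambda$ together with its
derivative, and its second derivative at $\lambda-y$ is $1/V(y)$. Since
$\E\widetilde W=\lambda-\theta$, the variational formula for relative entropy gives
$$
D(\widetilde W\|W)\ge\Lambda^*(\lambda-\theta)=\int_0^\theta\frac{\theta-y}{V(y)}\,dy .
$$
The tilted law is that of a Bernoulli sum with parameters $p_j-y_j$, where
$\sum y_j=y$, and $y_j/p_j=1-s/(q_j+p_js)$ is non-increasing in $p_j$. Chebyshev's
sum inequality with weights $p_j/\lambda$ gives $\sum p_jy_j\le\theta y$. Thus
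$$
V(y)=\sum_j(p_j-y_j)(q_j+y_j)\le\sigma^2+(2\theta-1)y .
$$
By Jensen's inequality,
$$
D(\widetilde W\|W)\ge\frac{\theta^2}{2\,(\sigma^2+(2\theta-1)\theta/3)} .
$$
Apply this to $W_t$ and integrate \eqref{yu}.
\end{proof}

The function $J$ is convex in $\ep$. Its tangent at $\ep=0$ gives
\begin{equation}\label{tangent}
x^2J(x,\ep)\ge G(x)-\frac\ep2N(x),
\end{equation}
where
$$
N(x)=\int_0^x\frac{s(2s-1)}{(1-s)^2}\,ds=2x+3\log(1-x)+\frac x{1-x}.
$$
The function $N$ first decreases and then increases, and $N(0.64)<-0.007$. Hence
$N\le0$ on $[0,0.64]$. This proves the second inequality in \eqref{theta}.

\begin{lemma}\label{cstar}
We have $0.228\le c_*\le0.2282$. Moreover, with $N_+=\max(N,0)$,
$$
G(x)-\frac{x(1-x)}6\,N_+(x)\ge c_*\,x^2(1-\log(1-x)),\qquad0<x<1 .
$$
\end{lemma}

\begin{proof}
The choice $x=\frac12$ gives $c_*\le(2\log2-1)/(1+\log2)<0.2282$. For the lower
bound, consider
$$
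\psi(x)=\frac{2G(x)}{x^2}-0.456\,(1-\log(1-x))
=0.044+\sum_{k\ge1}\Big(\frac1{k+2}-\frac{0.456}k\Big)x^k .
$$
We have $\psi''\ge0.044$, $\psi(\frac12)>0.0005$ and $|\psi'(\frac12)|<0.0024$.
So $\psi\ge0.0005-0.0024^2/0.088>0$.

Where $N(x)\le0$, the last assertion is the definition of $c_*$. It remains to
prove, for $x\ge0.64$, the inequality with $N$ in place of $N_+$ and $0.2282$ in
place of $c_*$. With $\kappa=1.4564$, twice the difference of the two sides is
$$
f=-(1+x-\kappa x^2)\log(1-x)-x-\kappa x^2+\tfrac23x^3 .
$$
Put $u=4x-3\in[-0.44,1)$. Then $-\log(1-x)=\log4+\sum_{k\ge1}u^k/k$, and
$f=\sum f_ku^k$ with
$$
f_0=0.00235\ldots,\quad f_1=0.00532\ldots,\quad f_2=0.04577\ldots,\quad
f_3=0.08157\ldots,
$$
$$
f_k=\frac{0.930775}k-\frac{0.29615}{k-1}-\frac{0.091025}{k-2}\qquad(k\ge4).
$$
For $k\ge4$ the coefficients decrease to zero, because
$$
k(k+1)(f_k-f_{k+1})\ge0.930775-\tfrac53\cdot0.29615-\tfrac{10}3\cdot0.091025>0 .
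$$
So all $f_k$ are positive, which settles the case $u\ge0$. For $-0.44\le u<0$, the
alternating tail $\sum_{k\ge4}f_ku^k$ is non-negative. Hence
$f\ge0.0023+0.0054\,u+0.009\,u^2$, and this quadratic has no real zero.
\end{proof}

\begin{proposition}\label{low}
We have $D\ge c_*\theta^2(1+\log F)$ and $\chi^2\ge0.3\,\theta^2\sqrt F$.
\end{proposition}

\begin{proof}
If $F=1$, the first bound follows from $J\ge\frac14$. Let $F>1$, so that
$\lambda\ge F>1$. Put $L=\log F$ and $\eta=1-1/F$. Then $\eta\le\theta$ and
$1/\lambda\le1-\eta$. The function $x\mapsto J(x,\frac x{3\lambda})$ is
non-decreasing, since the denominator of its integrand has derivative
$-t+(4tx-1)/(3\lambda)\le0$. By Lemma \ref{J} and \eqref{tangent},
\begin{equation}\label{loweta}
D\ge\theta^2J\Big(\eta,\frac\eta{3\lambda}\Big)
\ge\frac{\theta^2}{\eta^2}\Big(G(\eta)-\frac{\eta(1-\eta)}6N_+(\eta)\Big).
\end{equation}
Lemma \ref{cstar} now gives the first bound.

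For $F\le25/9$, the second bound follows from $\chi^2\ge\theta^2/2$. For $F\ge23$,
insert $N_+(\eta)\le\eta/(1-\eta)$ in \eqref{loweta} to get
$D\ge\frac12L-\frac23$. Then
$\chi^2\ge e^D-1\ge0.513\sqrt F-1\ge0.3\sqrt F$.

For $25/9\le F\le23$, we use $\chi^2\ge e^D-1\ge De^{D/2}$ and
$D\ge0.228\,\theta^2(1+L)$. Since $\theta\ge\eta$, they give
$$
\log\frac{\chi^2}{0.3\,\theta^2\sqrt F}\ge\varphi(L)
:=\log\big(0.76(1+L)\big)+0.114\,(1-e^{-L})^2(1+L)-\frac L2 .
$$
For $L\ge1$,
$$
\varphi''(L)=-(1+L)^{-2}+0.228\,(1-L)e^{-L}+0.456\,Le^{-2L}<0,
$$
because $L(1+L)^2e^{-2L}\le4e^{-2}$. Finally, $\varphi(\log\frac{25}9)>0.01$ and
$\varphi(\log23)>0.008$. So $\varphi$ is positive between these points.
\end{proof}

\section{\bf Proof of Theorem \ref{ratio}}

We study an extremal choice of the parameters, an approach to Bernoulli sums that
goes back to Chebyshev and Hoeffding \cite{H}. It is important to enlarge the
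class first. In this section,
$$
W=X_1+\dots+X_n+Y,
$$
where $0\le p_j\le1$ and $Y$ is an independent Poisson variable with mean
$\mu\ge0$. We put $\lambda=\mu+\sum p_j>0$, and keep the definitions
$\lambda_s=\sum p_j^s$ for $s\ge2$, $\theta=\lambda_2/\lambda$ and
$\sigma^2=\lambda-\lambda_2$. Inequality \eqref{newton} persists by passage to the
limit, as does \eqref{flow} along the ray $(tp,t\mu)$. The second identity in
\eqref{basic} becomes
\begin{equation}\label{size}
kw_k=\mu w_{k-1}+\sum_jp_ju^j_{k-1}.
\end{equation}
We show by induction on $k$ that, throughout this class,
$$
\Phi_k:=(1-\theta)\,r_k=\frac{\sigma^2w_k}{\lambda v_k}\le1 .
$$

\smallskip
{\bf The cases $k=0,1$.} Clearly $r_0\le1$. As in \cite{DW}, we have
$r_1\le e^\theta$, and hence $\Phi_1\le1$. To see this, assume that all $p_j<1$,
and put $o_j=p_j/q_j$, $R=\mu+\sum o_j$. Then $2w_2/w_1=R-\sum o_j^2/R$. The
derivative of this expression in $o_j$ is at least $(1-o_j/R)^2$. As $o_j\ge p_j$,
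we get $2w_2/w_1\ge\lambda-\theta$. By \eqref{flow},
$$
\frac d{dt}\log r_1(t)=\lambda-\frac{2w_2(t)}{t\,w_1(t)}\le\theta,
$$
and $r_1(t)\to1$ as $t\to0$.

\smallskip
{\bf An extremal counterexample.} Let $k\ge2$, and suppose that $\sup\Phi_k>1$ for
some fixed $n$. Since $w_k\le\lambda^k/k!$, we have $r_k\le e^\lambda$. For
$\mu\ge1$,
$$
r_k=e^{\lambda-\mu}\sum_{i=0}^k\P\{W-Y=i\}\frac{k!}{(k-i)!}\frac{\mu^{k-i}}{\lambda^k}
\le1+\frac{e^nk!}\mu .
$$
So the supremum is approached neither as $\lambda\to0$ nor as $\mu\to\infty$, and
it is attained. Fix a maximizer. There $\sigma^2$, $w_k$ and $\lambda_2$ are
positive.

No $p_j$ equals $1$. Otherwise $W-1$ would belong to the class, and
$$
\frac{\Phi_{k-1}(W-1)}{\Phi_k(W)}=\frac\lambda{ke}\Big(1-\frac1\lambda\Big)^{-k}
\ge\frac\lambda k\,e^{k/\lambda-1}\ge1,
$$
contrary to the induction hypothesis. Discarding zero coordinates, we may thus
assume that $0<p_j<1$ for all $j$. Put
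$$
d=k-\lambda,\qquad\beta=\frac{\lambda_2}{\sigma^2}>0,\qquad
A=\frac{d-\beta}\lambda,
$$
$$
\delta_0=\frac{w_{k-1}-w_k}{w_k},\qquad\delta_j=\frac{u^j_{k-1}-u^j_k}{w_k}.
$$
Then $\lambda=(1+\beta)\sigma^2$, and
\begin{equation}\label{u}
u^j_{k-1}=(1+q_j\delta_j)w_k,\qquad u^j_k=(1-p_j\delta_j)w_k .
\end{equation}
Up to a constant, $\log\Phi_k=\log\sigma^2+\log w_k-(k+1)\log\lambda+\lambda$.
Differentiation in $p_j$ and in $\mu$ gives
\begin{equation}\label{lagr}
\delta_j=A+\frac{2p_j}{\sigma^2},\qquad\delta_0\le A,\qquad\mu\,(\delta_0-A)=0 .
\end{equation}
We now use \eqref{size} at the indices $k$, $k-1$ and $k+1$.

\smallskip
{\bf The index $k$.} By \eqref{size}--\eqref{lagr},
$$
d=\mu\delta_0+\sum_jp_jq_j\delta_j=A\sigma^2+\frac{2(\lambda_2-\lambda_3)}{\sigma^2}.
$$
Since $A\sigma^2=(d-\beta)/(1+\beta)$, this means that
\begin{equation}\label{qbar}
1-\frac{\lambda_3}{\lambda_2}=\frac{1+d}{2(1+\beta)},\qquad
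\frac{\lambda_3}{\lambda_2}=\frac M{2(1+\beta)},\qquad M:=1+2\beta-d>0 .
\end{equation}
Cauchy's inequality $\lambda_2^2\le(\lambda-\mu)\lambda_3$ now gives
$\lambda-\mu\ge2\lambda\beta/M$, that is,
\begin{equation}\label{mu}
\mu\le\lambda(1-d)/M .
\end{equation}
In particular, $d\le1$ and $\lambda\ge2-d\ge1$.

\smallskip
{\bf The index $k-1$.} Subtract \eqref{size} at $k-1$ from \eqref{size} at $k$, and
use $p_j(u^j_{k-1}-u^j_{k-2})=u^j_{k-1}-w_{k-1}$. This gives
$$
1-(k-1)\delta_0=\mu\,\frac{w_{k-1}-w_{k-2}}{w_k}+\sum_j(q_j\delta_j-\delta_0).
$$
With $x=1+A=(k-\beta)/\lambda$, it follows that
$$
1-(k-1)A\ge\mu\Big(x-\frac{k-1}k\,x^2\Big)+\sum_j(q_j\delta_j-A).
$$
Indeed, if $\mu>0$, then $\delta_0=A$, and we apply \eqref{newton} to $w_{k-2}$.
If $\mu=0$, then $n\ge k$, and we use $(n-k+1)\delta_0\le(n-k+1)A$.

By \eqref{lagr}, the last sum equals $2(1-\mu/\sigma^2)-A(\lambda-\mu)$. Since
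$A+x-x^2=-A^2$, we obtain
$$
1-A(1-d)\le\mu\Big(\frac2{\sigma^2}+A^2-\frac{x^2}k\Big).
$$
The left-hand side is positive, as $A(1-d)\le d(1-d)/\lambda\le\frac14$. So both
factors on the right are positive. Thus $d<1$ by \eqref{mu}, and we may replace
$\mu$ by its upper bound \eqref{mu}. Using $M+\lambda A=1+\beta$, we get
\begin{align*}
M&\le(1-d)\Big(2(1+\beta)+(1+\beta)A-\frac{\lambda x^2}k\Big)\\
&=(1-d)\Big(1+2\beta+\frac\beta\lambda\Big(1+d-\beta-\frac\beta k\Big)\Big).
\end{align*}
As $M-(1-d)(1+2\beta)=2\beta d$, this implies $2\lambda d\le(1-d)(1+d-\beta)$.
If $d>0$, it follows that $\beta<1+d$ and $2(2-d)d\le1-d^2$, so that
$d\le2-\sqrt3$. We have shown that
\begin{equation}\label{small}
d>0\quad\Longrightarrow\quad d<0.27\ \text{ and }\ \beta<1.27 .
\end{equation}

\smallskip
{\bf The index $k+1$.} By \eqref{size}--\eqref{qbar},
$$
\frac{(k+1)w_{k+1}}{w_k}=\lambda-\sum_jp_j^2\delta_j
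=\lambda-\beta\Big(A\sigma^2+\frac{2\lambda_3}{\lambda_2}\Big)=\lambda-\beta .
$$
Choose $j$ with the largest $p_j$, and omit the index $j$ from
$p_j,q_j,u^j,\delta_j$. Newton's inequality for $u$ gives
$$
(k+1)w_{k+1}u_{k-1}=(k+1)(qu_{k+1}+pu_k)u_{k-1}\le u_k(kw_k+pu_{k-1}).
$$
By \eqref{u}, this says that
$(\lambda-\beta)(1+q\delta)\le(1-p\delta)(k+p+pq\delta)$. Expand, drop the term
$-p^2q\delta^2$, and insert $\lambda\delta=d-\beta+2p(1+\beta)$. The result is
\begin{equation}\label{expand}
0\le2\beta q-p+\delta\,\big(q\beta+p(q-p-d)\big).
\end{equation}
Put $b=2(1+\beta)q-1$ and $\tau=p-q$. Since $p\ge\lambda_3/\lambda_2$,
\eqref{qbar} shows that $b\le d$. Hence
$$
\lambda\delta=1+\beta+d-b>0,\qquad\tau+d\ge\tau+b=2\beta q>0 .
$$
In this notation $2\beta q-p=b-q$, and the factor of $\delta$ in \eqref{expand} is
$\frac12(b-d-\tau(\tau+d))$. Therefore
\begin{equation}\label{last}
q\le b-\frac\delta2\,\tau(\tau+d).
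\end{equation}

If $\tau\ge0$, then $0<q\le b\le d$. So $1+b=2(1+\beta)q\le2(1+\beta)b$, and by
\eqref{small},
$$
1\le d\,(1+2\beta)<0.27\cdot3.54<1 .
$$
If $\tau<0$, then $q>\frac12$ and $d\ge b>0$. By \eqref{small} and $\lambda\ge1$,
we have $\delta<2.54$, and \eqref{last} gives
$$
\tfrac12<q\le d+\delta d^2/8<0.3 .
$$
Both cases are impossible. This completes the induction and the proof. \qed

\section{\bf Proof of Theorem \ref{main} and Corollary \ref{tsallis}}

\begin{proof}[Proof of Theorem \ref{main}]
The four inequalities are Propositions \ref{chiup}, \ref{Dup} and \ref{low}. It
remains to examine the constants.

If all $p_j=1$, then $\theta=1$, $F=n$ and $e^D=1+\chi^2=n!\,e^nn^{-n}$. For $n=1$
this gives equality on the right of \eqref{mainD}. As $n\to\infty$, it gives
$\chi^2/\sqrt F\to\sqrt{2\pi}$.

Now let all $p_j=x\in(0,1)$, and let $n\to\infty$. Then $\theta=x$, and eventually
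$F=1/(1-x)$. If $Z'$ is Poisson with mean $n(1-x)$, then
$r_k=n!\,e^nn^{-n}\,\P\{Z'=n-k\}$. By Stirling's formula and the central limit
theorem, $r_Z$ converges in distribution to
$$
(1-x)^{-1/2}\exp\Big\{-\frac{x\,\xi^2}{2(1-x)}\Big\},\qquad\xi\sim N(0,1).
$$
This is the density of $N(0,1-x)$ with respect to $N(0,1)$, evaluated at $\xi$.
The variables $r_Z$ are uniformly bounded, by Theorem \ref{ratio}. Hence
$$
D=\E\,r_Z\log r_Z\to G(x),\qquad\chi^2=\E\,r_Z^2-1\to(1-x^2)^{-1/2}-1 .
$$
The first limit shows that $c_*$ and the second bound in \eqref{theta} are optimal.
For $x=\frac12$, the second limit gives
$\chi^2/(\theta^2\sqrt F)\to0.4375\ldots<0.438$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tsallis}]
If $\lambda\le1$, then $\rho\le e^\lambda\le e$. If $\lambda\ge1$, Lemma
\ref{mode} gives $\rho=\max(w_m,\widetilde w_m)/v_m\le e\sqrt\lambda$, which covers
the case $\sigma\le1$. For $\sigma\ge1$, use $\rho\le F$ from Theorem \ref{ratio}
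when $F\le7$, and \eqref{rholarge} when $F\ge7$. In all cases, $\rho\le e\sqrt F$.

For $\alpha\ge2$ and $0\le r\le\rho$, Taylor's formula gives
$$
r^\alpha-1-\alpha(r-1)\le\frac{\alpha(\alpha-1)}2\,\rho^{\alpha-2}(r-1)^2 .
$$
Thus $T_\alpha\le\frac\alpha2\rho^{\alpha-2}\chi^2$. Now apply either Theorem
\ref{ratio} and \eqref{psisimple}, or $\rho\le e\sqrt F$ and \eqref{mainchi}.
Finally, for $W=1$ we have $\theta=F=1$, $\rho=e$ and
$T_\alpha=(e^{\alpha-1}-1)/(\alpha-1)$. So $e$ is optimal in the first bound and,
letting $\alpha\to\infty$, in the second.
\end{proof}

\end{document}
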